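\documentclass[12pt,a4paper]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\z}{{\bf z}}
\newcommand{\h}{{\mathcal H}^{N-1}}
\newcommand{\dis}{{\mathcal D}'}
\newcommand{\intp}{\int_{\partial\Omega}}
\newcommand{\ints}{\int_s^t\!\int_\Omega}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sg}{sign}
\DeclareMathOperator{\Lim}{Lim}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill\rule{2mm}{2mm}\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Total Variation Flow with $L^1$-data: a short proof]{A short proof of existence and uniqueness for the Total Variation Flow with $L^1$-data}
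\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Latorre and Segura de Le\'on on the Dirichlet problem for
\[
u'-\Div(Du/|Du|)=f\qquad\text{in }(0,T)\times\Omega\,,
\]
where $\Omega$ is a bounded Lipschitz open set and both $f$ and the initial datum are only integrable. The theorem asserts that there is exactly one entropy solution and that its truncations satisfy an energy identity.

The proof uses the time averages of the vector field $\z$ representing $Du/|Du|$, which have integrable divergence. It also gives $(\z(t),DT_k(u(t)))=|DT_k(u(t))|$ for almost every $t$, an identity previously obtained only in a mean sense.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Dirichlet problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
u'-\Delta_1 u=f & \text{ in }(0,T)\times\Omega\,,\\
u=0&\text{ on } (0,T)\times\partial\Omega\,,\\
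u(0)=u_0&\text{ in }\Omega\,,
\end{array}\right.
\end{equation}
for the $1$--Laplacian $\Delta_1u=\Div(Du/|Du|)$. The set $\Omega\subset\R^N$, $N\ge2$, is open and bounded with Lipschitz boundary, and the data are $f\in L^1((0,T)\times\Omega)$ and $u_0\in L^1(\Omega)$.

With such data, energy estimates are available only for the truncations $T_k(u)$. Entropy solutions were designed for this situation in \cite{BBGGPV}, and were adapted to parabolic equations of $p$--Laplacian type in \cite{Pr,AMST}. When $p=1$, the quotient $Du/|Du|$ must also be interpreted. Andreu, Ballester, Caselles and Maz\'on \cite{ABCM} (see also \cite{ACM}) represent it by a bounded vector field $\z$, paired with $Du$ through Anzellotti's theory \cite{An}, and solve \eqref{P} for $f=0$. The relation with variational solutions is studied in \cite{KS}, and sources in $L^1(0,T;L^2(\Omega))$ are treated in \cite{SW,LS1}.

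For integrable data, Latorre and Segura de Le\'on \cite[Theorems 5.4 and 6.1]{LS2} proved that \eqref{P} has a unique entropy solution and that its truncations satisfy an energy identity. Theirs is the only proof known to us. The main obstacle is that $\Div\z(t)$ is not known to be a function, or even a measure. They take a subnet of approximate divergences in the dual of $L^1(0,T;BV(\Omega)\cap L^\infty(\Omega))$ and then, adapting Steps 6--13 of the proof of \cite[Theorem 4.1]{LS1}, rebuild the pairing, the normal trace, Green's formula and a generalized time derivative. The boundary condition and the energy identity come from testing with Pettis integrals of $T_k(u)$.

Our aim is to prove the same theorem without that construction. We average the vector field in time instead of the test function. By the equation, the average $\z^h(t)=\frac1h\int_t^{t+h}\z(s)\,ds$ satisfies
\[
\Div\z^h(t)=\frac{u(t+h)-u(t)}h-\frac1h\int_t^{t+h}f(s)\,ds\in L^1(\Omega)\,.
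\]
So the classical Green's formula holds for $\z^h(t)$, and $\z(t)$ inherits it as $h\to0$. Moreover, this identity can be multiplied by $T_k(u(t))$ at a fixed time. Combined with the entropy inequality for the test function $0$, it gives one chain of inequalities, \eqref{squeeze} below, whose two ends coincide. The boundary condition and the energy identity are read off from that chain. So is the identity $(\z(t),DT_k(u(t)))=|DT_k(u(t))|$ for almost every $t$, which is left open in \cite[Remark 5.5]{LS2}.

Besides textbook analysis, we use only Anzellotti's Green formula and Brezis' existence theorem for convex gradient flows in a Hilbert space. No result of \cite{SW,LS1,LS2} is needed, but several ideas are borrowed. The approximation by bounded data, the $L^1$-estimate and the uniqueness argument are those of \cite{LS2}, which follows \cite{Pr,AMST}. Applying convexity to time increments is a classical device \cite{AL}, also used in \cite{LS1,LS2}, and matching an energy inequality with its reverse is familiar from gradient flows \cite{AGS}. Lemma \ref{mono} is the complete accretivity argument of B\'enilan and Crandall \cite{BC}. Time averages are of course standard. Our contribution is to use them, one time $t$ at a time, in place of the construction described above.

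The paper is organized as follows. Section 2 states the results we quote. Section 3 solves the problem for bounded data, with a linear barrier replacing the Gagliardo--Nirenberg and level set argument of \cite{LS2}. Section 4 deals with time averages. Existence is proved in Section 5 and uniqueness in Section 6. Section 7, which is not needed for the proofs, explains two conventions in the definition of solution.

\section{Preliminaries}

\subsection*{Notation}

We write $Q=(0,T)\times\Omega$, and $\nu$ is the outer unit normal to $\partial\Omega$. The operators $\nabla$ and $\Div$ act on the space variables. The sign is multivalued, with $\sg(0)=[-1,1]$. For $k>0$ we set
\[
T_k(s)=\max\{-k,\min\{s,k\}\}\,,\qquad J_k(s)=\int_0^sT_k(\sigma)\,d\sigma\,.
\]
The function $J_k$ is convex and $k$--Lipschitz, $0\le J_k(s)\le k|s|$, and $J_k(s)/k\to|s|$ as $k\to0$.

\subsection*{Functions of Bounded Variation}

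For $v\in BV(\Omega)$ let
\[
\|v\|=\int_\Omega|Dv|+\intp|v|\,d\h\,,
\]
and put $\|v\|=+\infty$ for $v\in L^1(\Omega)\setminus BV(\Omega)$. This is the total variation in $\R^N$ of the extension of $v$ by zero \cite[Corollary 3.89]{AFP}. Hence
\begin{equation}\label{dual}
\|v\|=\sup\Big\{-\int_\Omega v\Div\zeta\,dx\ :\ \zeta\in C_0^\infty(\R^N;\R^N),\ \|\zeta\|_\infty\le1\Big\}\,,
\end{equation}
and $\|\cdot\|$ is lower semicontinuous on $L^1(\Omega)$. Truncation does not increase $\|\cdot\|$ and commutes with the trace. We write $X=BV(\Omega)\cap L^\infty(\Omega)$, with norm $\max\{\|v\|,\|v\|_\infty\}$, and $\langle\cdot,\cdot\rangle_\Omega$ for the duality between $X^*$ and $X$.

The space $L^1(0,T;X)$ is the Bochner space, whereas $L^1_w(0,T;BV(\Omega))$ consists of those $v\in L^1(Q)$ with $\int_0^T\|v(t)\|\,dt<\infty$. The integrand is measurable by lower semicontinuity. Such a $v$ is measurable against the predual of $BV(\Omega)$, which is the notion of weak measurability used in \cite{KS} (see Remark \ref{meas}).

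\subsection*{Anzellotti's Theory}

Let $\z\in L^\infty(\Omega;\R^N)$ with $\|\z\|_\infty\le1$. Assume either that $\Div\z\in L^1(\Omega)$ and $v\in X$, or that $\Div\z\in L^2(\Omega)$ and $v\in BV(\Omega)\cap L^2(\Omega)$. By \cite[Section 1]{An}, the distribution
\begin{equation}\label{pair}
\langle(\z,Dv),\omega\rangle=-\int_\Omega\omega v\Div\z\,dx-\int_\Omega v\,\z\cdot\nabla\omega\,dx\,,\qquad\omega\in C_0^\infty(\Omega)\,,
\end{equation}
is a Radon measure, $\z$ has a normal trace $[\z,\nu]\in L^\infty(\partial\Omega)$, and
\begin{gather}
|(\z,Dv)|\le|Dv|\,,\qquad\|[\z,\nu]\|_\infty\le1\,,\label{bounds}\\
\int_\Omega v\Div\z\,dx+\int_\Omega(\z,Dv)=\intp v\,[\z,\nu]\,d\h\,.\label{green}
\end{gather}
Two consequences of \eqref{bounds} and \eqref{green} are the estimate
\begin{equation}\label{est}
\Big|\int_\Omega v\Div\z\,dx\Big|\le\|v\|
\end{equation}
and its equality case
\begin{equation}\label{calib}
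-\int_\Omega v\Div\z\,dx=\|v\|\iff
\left\{\begin{array}{l}(\z,Dv)=|Dv|\ \text{ as measures},\\[1mm]
{[\z,\nu]}\in\sg(-v)\ \ \h\text{-a.e. on }\partial\Omega\,.\end{array}\right.
\end{equation}
If $\Div\z$ is only an element of $X^*$ extending the distributional divergence, then $(\z,Dv)$ is defined, as in \cite{LS1}, by \eqref{pair} with $\langle\Div\z,\omega v\rangle_\Omega$ in place of the first integral. In that case \eqref{bounds} and \eqref{green} have to be proved.

\subsection*{Gradient Flows}

Let $H$ be a Hilbert space and let $F\colon H\to[0,+\infty]$ be convex and lower semicontinuous with $F(0)=0$. If $F(u_0)<\infty$ and $f\in L^2(0,T;H)$, then by \cite[Th\'eor\`eme 3.6]{Br} there is $u\in H^1(0,T;H)$ with $u(0)=u_0$ such that, for almost every $t$,
\begin{equation}\label{brezis}
F(v)\ge F(u(t))+\big(f(t)-u'(t),v-u(t)\big)_H\qquad\text{for all }v\in H\,.
\end{equation}

If $P\in C^1(\R)$ has a Lipschitz derivative, the functional $v\mapsto\int_\Omega P(v)\,dx$ is of class $C^1$ on $L^2(\Omega)$, because $|P(a+b)-P(a)-P'(a)b|\le Cb^2$. Its composition with any $w\in H^1(0,T;L^2(\Omega))$ is therefore absolutely continuous, and
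\begin{equation}\label{chain}
\Big(\int_\Omega P(w)\,dx\Big)'=\int_\Omega P'(w)\,w'\,dx\,.
\end{equation}

\section{Regular data framework}

We first name the test functions of \cite{LS2}, and then show that bounded data produce solutions in this class.

\begin{Definition}\label{def-test}
A field $\z\in L^\infty(\Omega;\R^N)$ is \textbf{associated} with $v\in BV(\Omega)\cap L^2(\Omega)$ if $\|\z\|_\infty\le1$, $\Div\z\in L^2(\Omega)$ and the equivalent conditions \eqref{calib} hold. A \textbf{test pair} $(\phi,\z_\phi)$ consists of
\[
\phi\in L^1_w(0,T;BV(\Omega))\cap H^1(0,T;L^2(\Omega))\cap L^\infty(Q)\quad\text{and}\quad\z_\phi\in L^\infty(Q;\R^N)
\]
such that $\Div\z_\phi\in L^2(Q)$ and $\z_\phi(t)$ is associated with $\phi(t)$ for almost every $t$.
\end{Definition}

\begin{Lemma}\label{mono}
Let $\z_v$ and $\z_w$ be associated with $v$ and $w$, respectively. If $p\colon\R\to\R$ is non-decreasing and $1$--Lipschitz with $p(0)=0$, then
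\[
\int_\Omega p(v-w)\,(\Div\z_v-\Div\z_w)\,dx\le0\,.
\]
\end{Lemma}

\begin{pf}
Set $q=p(v-w)$. We claim that $\|v-q\|+\|w+q\|\le\|v\|+\|w\|$. For smooth functions $v,w$ on $\R^N$ we have $\nabla q=\theta(\nabla v-\nabla w)$ almost everywhere, with $0\le\theta\le1$, so
\[
|\nabla(v-q)|+|\nabla(w+q)|=|(1-\theta)\nabla v+\theta\nabla w|+|\theta\nabla v+(1-\theta)\nabla w|\le|\nabla v|+|\nabla w|\,.
\]
Apply this to mollifications of the zero extensions of $v$ and $w$, and integrate over $\R^N$. The claim follows, since total variation does not increase under mollification and is lower semicontinuous. By \eqref{est} and \eqref{calib},
\begin{align*}
-\int_\Omega(v-q)\Div\z_v\,dx-\int_\Omega(w+q)\Div\z_w\,dx&\le\|v\|+\|w\|\\
&=-\int_\Omega v\Div\z_v\,dx-\int_\Omega w\Div\z_w\,dx\,,
\end{align*}
which is the assertion.
\end{pf}

\begin{Proposition}\label{regular}
If $f\in L^\infty(Q)$ and $u_0\in X$, there is a test pair $(u,\z)$ with $u'=\Div\z+f$ and $u(0)=u_0$.
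\end{Proposition}

\begin{pf}
Let $u$ satisfy \eqref{brezis} for $H=L^2(\Omega)$ and $F=\|\cdot\|$, and set $a=f-u'\in L^2(Q)$. The choices $v=u(t)+w$ and $v=0$ give, for almost every $t$,
\[
\int_\Omega a(t)\,w\,dx\le\|w\|\quad\text{for all }w\in L^2(\Omega)\,,\qquad\int_\Omega a(t)\,u(t)\,dx=\|u(t)\|\,.
\]
By the first relation, $|\int_Qa\varphi|\le\int_Q|\nabla\varphi|$ for all $\varphi\in C_0^\infty(Q)$. The Hahn--Banach theorem in $L^1(Q;\R^N)$ provides $\z\in L^\infty(Q;\R^N)$ with $\|\z\|_\infty\le1$ and $\int_Qa\varphi=\int_Q\z\cdot\nabla\varphi$. Thus $a=-\Div\z$ in $Q$, and hence on almost every time slice. The second relation now shows that $\z(t)$ is associated with $u(t)$ and that $u\in L^1_w(0,T;BV(\Omega))$.

To see that $u$ is bounded, let $c(t)=\|u_0\|_\infty+t\|f\|_\infty$. Use \eqref{chain}, and then Lemma \ref{mono} with $w=0$, $\z_w=0$ and $p(s)=(s-c(t))^+$:
\[
\frac12\Big(\int_\Omega\big((u-c)^+\big)^2dx\Big)'=\int_\Omega\big(\Div\z+f-\|f\|_\infty\big)(u-c)^+\,dx\le0\,.
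\]
Since $u_0\le c(0)$, we get $u\le c$. The same argument for $(-u,-\z)$ gives $u\ge-c$.
\end{pf}

\section{Two auxiliary results}

In this section $u\in C([0,T];L^1(\Omega))$, $f\in L^1(Q)$ and $\z\in L^\infty(Q;\R^N)$ are any functions such that
\begin{equation}\label{eq}
u'=\Div\z+f\quad\text{in }\dis(Q)\,,\qquad\|\z\|_\infty\le1\,.
\end{equation}
For $0\le t<t+h\le T$ we write $g^h(t)=\frac1h\int_t^{t+h}g(s)\,ds$. Given $\omega\in C_0^\infty(\Omega)$, the continuous function $t\mapsto\int_\Omega u(t)\,\omega\,dx$ has the integrable distributional derivative $\int_\Omega(f\omega-\z\cdot\nabla\omega)\,dx$. Integrating it, we obtain, for all such $t$ and $h$,
\begin{equation}\label{aver}
\Div\z^h(t)=\frac{u(t+h)-u(t)}h-f^h(t)\in L^1(\Omega)\,.
\end{equation}
As $\|\z^h(t)\|_\infty\le1$, formulas \eqref{pair}--\eqref{est} apply to $\z^h(t)$ and every $v\in X$.

\begin{Lemma}\label{convex}
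Let $k>0$ and $E(t)=\int_\Omega J_k(u(t))\,dx$. If $0\le t<t+h\le T$ and $v=T_k(u(t))$, then
\begin{equation}\label{key}
-\|v\|\le\int_\Omega v\Div\z^h(t)\,dx\le\frac{E(t+h)-E(t)}h-\int_\Omega f^h(t)\,v\,dx\,.
\end{equation}
If $T_k(u)\in L^1_w(0,T;BV(\Omega))$, the distribution $E'$ is bounded below by a function in $L^1(0,T)$.
\end{Lemma}

\begin{pf}
The first inequality is \eqref{est}, and is trivial if $v\notin BV(\Omega)$. For the second, multiply \eqref{aver} by $v$ and use the convexity inequality $T_k(a)(b-a)\le J_k(b)-J_k(a)$. With $m(t)=\int_\Omega|f(t)|\,dx$, it follows that
\[
\frac{E(t+h)-E(t)}h\ge-\|T_k(u(t))\|-k\,m^h(t)\,.
\]
Letting $h\to0$ in $\dis(0,T)$ gives $E'\ge-\|T_k(u)\|-km$.
\end{pf}

\begin{Proposition}\label{extension}
At every Lebesgue point $t$ of $\z\colon(0,T)\to L^1(\Omega;\R^N)$, hence at almost every $t$, one can define an extension $\Div\z(t)\in X^*$ of the distributional divergence and a trace $[\z(t),\nu]\in L^\infty(\partial\Omega)$ with the following properties.
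\begin{itemize}
\item[(a)] For every $v\in X$, the pairing $(\z(t),Dv)$ is a Radon measure, and \eqref{bounds}--\eqref{calib} hold for $\z(t)$ with $\langle\Div\z(t),v\rangle_\Omega$ in place of $\int_\Omega v\Div\z\,dx$.
\item[(b)] $\langle\Div\z(t),v\rangle_\Omega=\lim_{h\to0^+}\int_\Omega v\Div\z^h(t)\,dx$ whenever $v\in X$ and this limit exists.
\item[(c)] The map $\Psi\mapsto\int_0^T\langle\Div\z(t),\Psi(t)\rangle_\Omega\,dt$ belongs to $L^1(0,T;X)^*$. For $v\in X$ and $0\le s<t\le T$,
\begin{equation}\label{weak}
\int_\Omega(u(t)-u(s))\,v\,dx=\int_s^t\langle\Div\z(\tau),v\rangle_\Omega\,d\tau+\ints fv\,dx\,d\tau\,.
\end{equation}
\end{itemize}
\end{Proposition}

\begin{pf}
Fix a free ultrafilter on $\N$, let $h=1/j$, and denote by $\Lim$ the limit in $j$ along the ultrafilter. By the Banach--Alaoglu theorem, every bounded sequence in a dual space has such a limit in the weak$^*$ topology. In view of \eqref{est} and \eqref{bounds}, we may define
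\[
\Div\z(t)=\Lim\,\Div\z^h(t)\ \text{ in }X^*\,,\qquad[\z(t),\nu]=\Lim\,[\z^h(t),\nu]\ \text{ in }L^\infty(\partial\Omega)\,.
\]
Then (b) holds and $\|[\z(t),\nu]\|_\infty\le1$. Since $\z^h(t)\to\z(t)$ in $L^1(\Omega;\R^N)$, the functional $\Div\z(t)$ extends the distributional divergence.

Given $v\in X$, write $(\z^h(t),Dv)=\theta_h|Dv|$ with $|\theta_h|\le1$, and let $\theta=\Lim\theta_h$ in $L^\infty(\Omega,|Dv|)$, so that $|\theta|\le1$. Taking $\Lim$ in \eqref{pair}, written for $\z^h(t)$, gives $(\z(t),Dv)=\theta|Dv|$. Taking $\Lim$ in \eqref{green} then gives Green's formula for $\z(t)$. As \eqref{est} and \eqref{calib} follow from \eqref{bounds} and \eqref{green}, this proves (a).

Finally, fix $v\in X$. By \eqref{aver}, the difference quotients of
\[
t\longmapsto\int_\Omega u(t)\,v\,dx-\int_0^t\!\int_\Omega fv\,dx\,d\tau
\]
are $\int_\Omega v\Div\z^h(t)\,dx$. This function is therefore Lipschitz, by \eqref{est}, and its derivative is $\langle\Div\z(t),v\rangle_\Omega$ almost everywhere, by (b). Hence the latter is measurable in $t$, and \eqref{weak} holds. For $\Psi\in L^1(0,T;X)$, approximation by simple functions shows that $\langle\Div\z(t),\Psi(t)\rangle_\Omega$ is measurable. Its modulus is at most $\|\Psi(t)\|$, and (c) follows.
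\end{pf}

\section{Entropy solution}

The following notion is that of \cite[Definition 5.1]{LS2}, with the initial condition written explicitly.

\begin{Definition}\label{entropy}
Let $f\in L^1(Q)$ and $u_0\in L^1(\Omega)$. A function $u$ is an \textbf{entropy solution} to \eqref{P} if the following conditions hold.
\begin{itemize}
\item[(i)] $u\in C([0,T];L^1(\Omega))$, $u(0)=u_0$, and $T_k(u)\in L^1_w(0,T;BV(\Omega))$ for all $k>0$.
\item[(ii)] There is $\z\in L^\infty(Q;\R^N)$ with $\|\z\|_\infty\le1$ whose divergence extends to an element of $L^1(0,T;X)^*$. For almost every $t$, $(\z(t),Dv)$ is a Radon measure for all $v\in X$.
\item[(iii)] For almost every $t$, there is a weak trace with $\|[\z(t),\nu]\|_\infty\le1$ such that $[\z(t),\nu]\in\sg(-u(t))$ $\h$-a.e. on $\partial\Omega$ and
\[
\langle\Div\z(t),v\rangle_\Omega+\int_\Omega(\z(t),Dv)=\intp v\,[\z(t),\nu]\,d\h\qquad\text{for all }v\in X\,.
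\]
\item[(iv)] For every test pair $(\phi,\z_\phi)$ and every $k>0$, one has on $(0,T)$
\begin{multline*}
\Big(\int_\Omega J_k(u-\phi)\,dx\Big)'+\int_\Omega\phi'\,T_k(u-\phi)\,dx+\int_\Omega(\z_\phi,DT_k(u-\phi))\\
-\intp T_k(u-\phi)[\z_\phi,\nu]\,d\h\le\int_\Omega f\,T_k(u-\phi)\,dx\,.
\end{multline*}
\end{itemize}
\end{Definition}

In (iii), the sign of $u(t)$ on $\partial\Omega$ is that of the trace of $T_k(u(t))$, which does not depend on $k$. In (iv), the derivative is taken in $\dis(0,T)$, so that the inequality can be integrated, as it is in the uniqueness proof of \cite{LS2} (see Remark \ref{deriv}). Our solution will also satisfy (iv) pointwise almost everywhere.

\begin{Remark}\label{equiv}\rm
Assume (i). For $l=k+\|\phi\|_\infty$ we have
\[
T_k(u-\phi)=T_k(T_l(u)-\phi)\in L^1_w(0,T;BV(\Omega))\,.
\]
By \eqref{green}, the two terms of (iv) containing $\z_\phi$ add up to $-\int_\Omega T_k(u-\phi)\Div\z_\phi\,dx$. Thus (iv) is equivalent to
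\begin{equation}\label{E}
\Big[\int_\Omega J_k(u-\phi)\,dx\Big]_s^t\le\ints\big(f-\phi'+\Div\z_\phi\big)\,T_k(u-\phi)\,dx\,d\tau
\end{equation}
for all test pairs, all $k>0$ and all $0\le s<t\le T$. This last condition makes sense for any $u\in C([0,T];L^1(\Omega))$. When it holds, we say that $u$ \emph{satisfies \eqref{E} with source $f$}.
\end{Remark}

\begin{Proposition}\label{stab}
Let $(w,\z_w)$ be a test pair and $g=w'-\Div\z_w$. Then $w$ satisfies \eqref{E} with source $g$. Moreover, if $u\in C([0,T];L^1(\Omega))$ satisfies \eqref{E} with source $f\in L^1(Q)$, then
\begin{equation}\label{contr}
\max_{t\in[0,T]}\|u(t)-w(t)\|_{L^1(\Omega)}\le\|u(0)-w(0)\|_{L^1(\Omega)}+\|f-g\|_{L^1(Q)}\,.
\end{equation}
\end{Proposition}

\begin{pf}
For any test pair $(\phi,\z_\phi)$, formula \eqref{chain} and Lemma \ref{mono} with $p=T_k$ give
\begin{align*}
\Big(\int_\Omega J_k(w-\phi)\,dx\Big)'&=\int_\Omega(g-\phi'+\Div\z_w)\,T_k(w-\phi)\,dx\\
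&\le\int_\Omega(g-\phi'+\Div\z_\phi)\,T_k(w-\phi)\,dx\,,
\end{align*}
and the first assertion follows by integration. Next, \eqref{E} for $u$, with the pair $(w,\z_w)$ and $s=0$, implies
\[
\int_\Omega J_k(u(t)-w(t))\,dx\le k\|u(0)-w(0)\|_{L^1(\Omega)}+k\|f-g\|_{L^1(Q)}\,.
\]
Divide by $k$ and let $k\to0$.
\end{pf}

\begin{Theorem}\label{exist}
For every $f\in L^1(Q)$ and $u_0\in L^1(\Omega)$, problem \eqref{P} has an entropy solution $u$, whose vector field satisfies $u'=\Div\z+f$ in $\dis(Q)$. For every $k>0$ and every test pair, including $(0,0)$, the function $t\mapsto\int_\Omega J_k(u(t)-\phi(t))\,dx$ is absolutely continuous on $[0,T]$. Moreover, for every $k>0$ and almost every $t\in(0,T)$,
\begin{equation}\label{energy}
\Big(\int_\Omega J_k(u(t))\,dx\Big)'+\int_\Omega|DT_k(u(t))|+\intp|T_k(u(t))|\,d\h=\int_\Omega f(t)\,T_k(u(t))\,dx
\end{equation}
and
\begin{equation}\label{ident}
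\big(\z(t),DT_k(u(t))\big)=|DT_k(u(t))|\quad\text{as measures in }\Omega\,.
\end{equation}
\end{Theorem}

\begin{pf}
Choose $f_n\in L^\infty(Q)$ and $u_n^0\in C_0^\infty(\Omega)$ with $f_n\to f$ in $L^1(Q)$ and $u_n^0\to u_0$ in $L^1(\Omega)$. Let $(u_n,\z_n)$ be the corresponding test pairs from Proposition \ref{regular}. By Proposition \ref{stab}, each $u_n$ satisfies \eqref{E} with source $f_n$, and $\{u_n\}$ is a Cauchy sequence in $C([0,T];L^1(\Omega))$. Let $u$ be its limit, so that $u(0)=u_0$.

The function $J_k$ is Lipschitz, and $T_k(u_n-\phi)\to T_k(u-\phi)$ boundedly and in measure on $Q$. Hence $u$ satisfies \eqref{E} with source $f$. Along a subsequence, $\z_n$ converges weakly$^*$ in $L^\infty(Q;\R^N)$ to a field $\z$, and \eqref{eq} holds. The rest of the proof uses only \eqref{E} and \eqref{eq}.

\smallskip

{\bf Condition (i).-}
Fix $k>0$ and let $E(t)=\int_\Omega J_k(u(t))\,dx$. Every field $\zeta$ as in \eqref{dual} is associated with the zero function. So $(0,\zeta)$ is a test pair, and \eqref{E} gives
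\begin{equation}\label{zero}
E(t+h)-E(t)\le\int_t^{t+h}\!\int_\Omega(f+\Div\zeta)\,T_k(u)\,dx\,d\tau\,.
\end{equation}
The case $\zeta=0$ shows that $E$ is the sum of a non-increasing function and an absolutely continuous one. Thus it has a pointwise derivative $\dot E$ almost everywhere, and $\dot E\in L^1(0,T)$.

Call $t$ \emph{good} if $\dot E(t)$ exists and $t$ is a Lebesgue point of $f$ and $\z$ as $L^1$--valued maps. Almost every $t$ is good. Note that $\tau\mapsto\int_\Omega g\,T_k(u(\tau))\,dx$ is continuous for each $g\in L^1(\Omega)$. At a good $t$ we may therefore divide \eqref{zero} by $h$ and let $h\to0^+$, obtaining
\[
\dot E(t)-\int_\Omega T_k(u(t))\Div\zeta\,dx\le\int_\Omega f(t)\,T_k(u(t))\,dx\,.
\]
By \eqref{dual}, the supremum over $\zeta$ yields
\begin{equation}\label{upper}
\dot E(t)+\|T_k(u(t))\|\le\int_\Omega f(t)\,T_k(u(t))\,dx\,.
\end{equation}
In particular, $T_k(u)\in L^1_w(0,T;BV(\Omega))$.

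\smallskip

{\bf Conditions (ii) and (iii).-}
Proposition \ref{extension} provides everything except the boundary condition. Let $t$ be good and $v=T_k(u(t))$, which lies in $X$ by \eqref{upper}. Let $h\to0^+$ in \eqref{key}, and then use \eqref{upper}:
\begin{equation}\label{squeeze}
\begin{aligned}
-\|v\|&\le\liminf_{h\to0^+}\int_\Omega v\Div\z^h(t)\,dx\le\limsup_{h\to0^+}\int_\Omega v\Div\z^h(t)\,dx\\
&\le\dot E(t)-\int_\Omega f(t)\,v\,dx\le-\|v\|\,.
\end{aligned}
\end{equation}
All these inequalities are thus equalities. The last one is \eqref{energy}, with the pointwise derivative. By Proposition \ref{extension}(b), we also get $-\langle\Div\z(t),v\rangle_\Omega=\|v\|$. By Proposition \ref{extension}(a) and \eqref{calib}, this means that \eqref{ident} holds and that $[\z(t),\nu]\in\sg(-u(t))$ $\h$-a.e. on $\partial\Omega$.

\smallskip

{\bf Condition (iv).-}
This follows from \eqref{E} and (i), by Remark \ref{equiv}. It remains to show that $e(t)=\int_\Omega J_k(u(t)-\phi(t))\,dx$ is absolutely continuous. By \eqref{E}, the distribution $e'$ is bounded above by an integrable function. On the other hand, $u-\phi$ satisfies \eqref{eq} with source $f-\phi'$, and $T_k(u-\phi)\in L^1_w(0,T;BV(\Omega))$. So Lemma \ref{convex} bounds $e'$ below by an integrable function. Hence $e'\in L^1(0,T)$, and the continuous function $e$ is absolutely continuous on $[0,T]$. Consequently, (iv) and \eqref{energy} hold both in $\dis(0,T)$ and almost everywhere.
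\end{pf}

\begin{Remark}\rm
As an element of $L^1(0,T;X)^*$, our $\Div\z$ is the extension selected in \cite[Remark 5.2]{LS2}, namely the weak$^*$ limit of $\Div\z_n$. Indeed, these functionals have norm at most $1$ by \eqref{est}. By \eqref{weak}, they converge to $\Div\z$ on the functions $\chi_{(s,t)}v$, $v\in X$, which span a dense subspace. We may then pass to the limit in $\int_Q(\Div\z_n+f_n)\Psi=-\int_Qu_n\Psi'$ for every $\Psi\in L^1(0,T;X)\cap L^\infty(Q)$ with compact support in time and $\Psi'\in L^1(0,T;L^\infty(\Omega))$. So $\Div\z+f$ is also the time derivative of $u$ in the sense of \cite[Definition 2.2]{LS2}.

Identity \eqref{ident} concerns the pointwise representative $\Div\z(t)$ of Proposition \ref{extension}. It does not depend on the ultrafilter: by \eqref{green} and \eqref{squeeze}, the classical pairings $(\z^h(t),DT_k(u(t)))$ converge to $|DT_k(u(t))|$ in total variation as $h\to0^+$.
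\end{Remark}

\section{Uniqueness}

The estimate that made the approximations converge also identifies every entropy solution with their limit.

\begin{Theorem}\label{unique}
For every $f\in L^1(Q)$ and $u_0\in L^1(\Omega)$, problem \eqref{P} has exactly one entropy solution.
\end{Theorem}

\begin{pf}
Let $u_n$ and $u$ be as in the proof of Theorem \ref{exist}, and let $v$ be any entropy solution. By Remark \ref{equiv}, $v$ satisfies \eqref{E} with source $f$. Then \eqref{contr} gives
\[
\max_{t\in[0,T]}\|v(t)-u_n(t)\|_{L^1(\Omega)}\le\|u_0-u_n^0\|_{L^1(\Omega)}+\|f-f_n\|_{L^1(Q)}\longrightarrow0\,,
\]
and so $v=u$.
\end{pf}

The restrictions of the $u_n$ to a shorter time interval form an approximating sequence on that interval. Hence, if $f\in L^1((0,T)\times\Omega)$ for all $T>0$, the solutions for different values of $T$ agree on their common domains. They define the unique global entropy solution on $(0,+\infty)\times\Omega$.

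\section{Remarks on the formulation}

We end with two examples that explain our reading of \cite[Definition 5.1]{LS2}.

\begin{Remark}\label{deriv}\rm
Uniqueness would fail if (iv) were imposed only on the pointwise derivative. Let $\Omega$ be the unit ball and $f=0$. The field $\z(x)=-x$ is associated with every positive constant. Let $u(t,x)=a(t)$, where $a$ is continuous and positive with $\dot a=-N$ almost everywhere. Then (i)--(iii) hold with $u_0=a(0)$, and Lemma \ref{mono} gives (iv) at almost every $t$. Adding a Cantor function to $a$ preserves all these properties, with the same initial datum.
\end{Remark}

\begin{Remark}\label{meas}\rm
In \cite{LS2}, weak measurability is phrased in terms of the whole dual space. For $BV(\Omega)$ it has to be understood in terms of the predual, since otherwise it can fail even for bounded data.

Let $T=1$ and $\Omega=B_3(0)$. Let $\mu_t$ be the law of $1+\sum_{j\ge1}2^{-j}\epsilon_j$, where the digits $\epsilon_j\in\{0,1\}$ are independent and equal $1$ with probability $(3+t)/6$. Set
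\[
u(t,x)=\mu_t\big([|x|,\infty)\big)\,,\qquad\z(x)=-\frac{x}{\max\{1,|x|\}}\,.
\]
Up to a countable set, $[r,2]\subset[1,2]$ is a disjoint union of dyadic intervals, at most one of each generation $j$. The mass of such an interval has $t$--derivative at most $j(2/3)^{j-1}$ in modulus. So $u$ is Lipschitz in $t$, uniformly in $x$. Since $\z$ is Lipschitz and $\z\cdot Du(t)=|Du(t)|$, and $u$ vanishes near $\partial\Omega$, we see that $(u,\z)$ is a test pair. Thus $u=T_1(u)$ is the solution with the bounded source $u'-\Div\z$ and the Lipschitz initial datum $u(0)$.

By the law of large numbers, the measures $Du(t)$ are concentrated on pairwise disjoint Borel sets $S_t$. For any $A\subset(0,1)$, the formula $\ell(v)=\sum_{s\in A}\int_{S_s}\z\cdot Dv$ defines an element of $BV(\Omega)^*$, and $\ell(u(t))>0$ exactly when $t\in A$. If $A$ is not measurable, neither is $t\mapsto\ell(u(t))$.
\end{Remark}

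\end{document}
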